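\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ssat}{\mathrm{ssat}}
\newcommand{\eps}{\varepsilon}

\title{The order of magnitude of saturated multicolor Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge 3$ we construct an $r$-coloring of the edges of a complete graph on $O(r^2\log r)$ vertices which has no monochromatic $K_k$, and to which no vertex can be added without creating one. This is optimal up to a constant factor, and the previous upper bound was exponential in $r$. It follows that the saturated Ramsey number of $K_k$ has the same order of magnitude as the smallest minimum degree of a minimal $r$-color Ramsey graph for $K_k$. This answers a question of Tran, and proves for all cliques a conjecture that Attwa, Mattheus, Szab\'o and Verstraete made for the triangle.
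\end{abstract}

\section{Introduction}

We call an $r$-coloring of the edges of a complete graph \emph{$K_k$-saturated} if it has no monochromatic $K_k$, but acquires one whenever a new vertex is added and its edges are $r$-colored. The largest order of such a coloring is $R_r(K_k)-1$, where $R_r(K_k)$ is the Ramsey number. The \emph{smallest} order is the saturated Ramsey number $\sat_r(K_k)$, introduced by Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora~\cite{DKM}. It measures how early one can get stuck when building a Ramsey coloring vertex by vertex. They showed that $\sat_2(K_k)=(k-1)^2$ and that
\begin{equation}\label{eq:old}
\sat_r(K_k)\le (k-1)^r .
\end{equation}
To our knowledge, (\ref{eq:old}) has remained the only general upper bound. Tran~\cite[Question 4.4]{Tran} asked whether $\sat_r(K_k)=O_k(r^C)$ for an absolute constant $C$, and singled out the case of the triangle.

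The problem is closely tied to an older one. A graph is \emph{$r$-Ramsey-minimal} for $K_k$ if each $r$-coloring of its edges has a monochromatic $K_k$, and this fails for all its proper subgraphs. Let $s_r(K_k)$ be the smallest minimum degree of such a graph. Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} proved that $s_2(K_k)=(k-1)^2$. For fixed $k$, Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} showed that $s_r(K_k)$ equals $r^2$ up to logarithmic factors, and Guo and Warnke~\cite{GW} found its order of magnitude for $k=3$. Attwa, Mattheus, Szab\'o and Verstraete~\cite{AMSV} obtained the upper bound $O_k(r^2\log^2r)$ for all $k$. Very recently Dunn and Liebenau~\cite[Theorem 1.2]{DL}, building on work of Morris, Sahasrabudhe and Verstraete~\cite{MSV}, proved that for every $k\ge3$
\begin{equation}\label{eq:DL}
s_r(K_k)=\Theta_k(r^2\log r).
\end{equation}

Attwa et al.~\cite[Section 8]{AMSV} observed that
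\begin{equation}\label{eq:sandwich}
s_r(K_k)\le \sat_r(K_k)
\end{equation}
for all $r\ge2$ and $k\ge3$. Despite the exponential gap between (\ref{eq:old}) and (\ref{eq:DL}), they conjectured~\cite[Conjecture 2]{AMSV} that for $k=3$ the two sides of (\ref{eq:sandwich}) have the same order of magnitude.

\subsection{Our results}

Our main theorem determines the order of magnitude of $\sat_r(K_k)$ for every fixed clique.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are positive constants $c_k,C_k$ such that for all $r\ge2$
\[ c_k\,r^2\log r\le \sat_r(K_k)\le C_k\,r^2\log r. \]
In particular, $\sat_r(K_k)=\Theta_k(s_r(K_k))$.
\end{theorem}

The lower bound follows from (\ref{eq:DL}) and (\ref{eq:sandwich}), so our contribution is the upper bound. It answers Tran's question, proves the conjecture of Attwa et al., and by (\ref{eq:sandwich}) strengthens the upper bound in (\ref{eq:DL}).

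Write $\alpha_k(G)$ for the largest size of a $K_k$-free set of vertices of $G$. The upper bounds of~\cite{GW,DL} come from packing $K_{k+1}$-free graphs with small $\alpha_k$ into a complete graph. Our construction also shows that such graphs can be packed with no edge left over.

\begin{theorem}\label{thm:decomp}
For every $k\ge2$, the edges of $K_n$ can be partitioned into $O_k(\sqrt{n/\log n})$ spanning $K_{k+1}$-free graphs, each with $\alpha_k=O_k(\sqrt{n\log n})$.
\end{theorem}

\section{On the proof}

From now on $k\ge2$ is fixed and the forbidden clique is $K_{k+1}$. Given an edge coloring $\chi$ of the complete graph on $V$, we write $G_c$ for the graph of color $c$.

\begin{definition}
A map $\sigma:V\to[r]$ is an \emph{extension} of $\chi$ if for every color $c$ the set $\sigma^{-1}(c)$ is $K_k$-free in $G_c$.
\end{definition}

A coloring with no monochromatic $K_{k+1}$ is saturated exactly when it has no extension. If some pairs may be left uncolored, the smallest possible order is $s_r(K_{k+1})$~\cite[Theorem 1.5]{FGLPS}. In that setting, the constructions of~\cite{FGLPS,GW,AMSV,DL} exclude extensions by ensuring that $\alpha_k(G_c)<|V|/r$ for all $c$. When every pair is colored, this method meets an obstacle.

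\begin{observation}\label{obs}
If $\chi$ has no monochromatic $K_{k+1}$, then for every vertex $x$ the map $y\mapsto\chi(xy)$ is an extension of the restriction of $\chi$ to $V\setminus\{x\}$. In particular, $\sum_c\alpha_k(G_c)\ge|V|-1$.
\end{observation}

So the method could only work if every monochromatic neighborhood were a largest $K_k$-free set. For this reason Theorem~\ref{thm:decomp} does not imply Theorem~\ref{thm:main}. We prove instead that the near-extensions of Observation~\ref{obs} cannot be avoided. In our coloring, any extension must agree \emph{exactly} with some $\chi(x,\cdot)$ on a large set, and then it has no color left for $x$ itself.

The vertex set consists of a large constant number of \emph{parts}. The coloring between the parts has two tasks. First, it forces every extension to have a part $W$ in which almost all its classes are confined to small structured sets. Second, it is rigid: one can nearly cover $W$ by one outside neighborhood in each color only if nearly all of these neighborhoods belong to the same vertex $x$.

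The coloring inside $W$ also has two tasks. It makes every large confined $K_k$-free set lie essentially in an outside neighborhood, so that the extension is close to some $\chi(x,\cdot)$ on $W$. It also makes each vertex added to a neighborhood expel many others, which turns approximate agreement into exact agreement.

Inside the parts we use several known ideas. Overlaying two random blow-ups is due to Hefty, Horn, King and Pfender~\cite{HHKP}. Randomly placed complete $k$-partite graphs appear in the work of Dudek and R\"odl~\cite{DR} and of Gowers and Janzer~\cite{GJ}. Morris, Sahasrabudhe and Verstraete~\cite{MSV} combined the two, and our Claims~\ref{cl:typical}(iii) and~\ref{cl:clique} follow their arguments. Dunn and Liebenau~\cite{DL} superimposed many colors of this kind. In addition, we have to color every pair and to control the structure of the $K_k$-free sets, not only their size.

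\medskip
We choose $\kappa$ large in terms of $k$, then $\theta>0$ small in terms of $\kappa$, then $\beta>0$ small in terms of $\theta$, and then an integer $A$ large in terms of $\beta$. Finally $r\to\infty$. Asymptotic notation may depend on all these constants, and \emph{whp} means with probability $1-o(1)$. Put
\[ L=\lceil k/\theta\rceil,\qquad z=\lceil\log r\rceil,\qquad h=Ar,\qquad m=zh,\qquad n=zh^2,\qquad D=n/r. \]
Thus $m/r=D/h=Az$ and $D=Am=A^2zr$. The set $V$ is the union of $L$ parts, and each part is the union of $z$ disjoint $h\times h$ \emph{grids}. So each part has $n$ vertices, and $|V|=O(r^2\log r)$.

\begin{proposition}[Chernoff bounds]
Let $Z$ be a sum of $N$ independent random variables with values in $[0,b]$, with mean $\mu$. For $0<\eps\le1$ and $s\ge\mu$,
\begin{gather*}
\Pr(|Z-\mu|\ge\eps\mu)\le2e^{-\eps^2\mu/(3b)},\qquad \Pr(|Z-\mu|\ge\eps bN)\le2e^{-2\eps^2N},\\
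\Pr(Z\ge s)\le(e\mu/s)^{s/b}.
\end{gather*}
In particular, $\Pr(Z\ge s)\le 2^{-s/b}$ if $s\ge6\mu$.
\end{proposition}

Section~\ref{sec:between} colors the pairs between the parts, and Section~\ref{sec:inside} colors the pairs inside them. The deduction of the theorems in Section~\ref{sec:main} is deterministic and uses only the statements of Lemmas~\ref{lem:between} and~\ref{lem:inside}. We close with open problems in Section~\ref{sec:remarks}.

\section{Coloring I: Between the Parts}\label{sec:between}

The rows of the grids are the \emph{lines of type $1$} and the columns are the \emph{lines of type $2$}, so each part has $m$ lines of each type. We give type $1$ to $\lfloor r/2\rfloor$ of the colors and type $2$ to the rest. Unless stated otherwise, the lines in a statement about a color $c$ have the type of $c$.

Every pair of grids from different parts will also get a type. Two lines from different parts are \emph{compatible} if both have the type of their pair of grids. We shall give each compatible pair a color of its type. Two vertices from different parts lie on exactly one compatible pair of lines, and they inherit its color.

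Fix a part $W$. For a line $a$ outside $W$, let $N_c(a)$ be the union of the lines of $W$ joined to $a$ in color $c$. We call these sets the \emph{$c$-neighborhoods} in $W$. For a vertex $x\notin W$ we put $N_c(x)=N_c(a)$, where $a$ is the line through $x$ of the type of $c$. The sets $N_1(x),\dots,N_r(x)$ partition $W$.

\begin{lemma}\label{lem:between}
The types and colors can be chosen so that the following hold for every part $W$.
\begin{enumerate}
\item[\rm(A1)] No $k+1$ lines are pairwise joined in the same color.
\item[\rm(A2)] For all but at most $\theta r$ colors $c$, any $k$ sets of at least $\theta m$ lines, taken from $k$ different parts, have a transversal whose lines are pairwise joined in color $c$.
\item[\rm(A3)] Every $c$-neighborhood has size between $(1-\theta)D$ and $(1+\theta)D$.
\item[\rm(A4)] Two distinct lines have a common $c$-neighbor for at most $\log^2r$ colors $c$. Moreover, for any $c$ and any lines $u,u'$ of $W$, possibly equal, at most five lines of $W$ have two or more $c$-neighbors among the $c$-neighbors of $u$ or $u'$.
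\item[\rm(A5)] Let $\gamma\ge\theta$, and let $a_1,\dots,a_r$ be lines outside $W$ with $|\bigcup_cN_c(a_c)|\ge(1-\gamma)n$. Then some vertex $x\notin W$ lies on $a_c$ for all but at most $200\gamma r$ colors $c$.
\item[\rm(A6)] Let $x\notin W$, let $S$ be a set of at most $r/200$ colors, and for $c\in S$ let $a_c$ be a line outside $W$ not containing $x$. Then
\[ \Big|\bigcup_{c\in S}N_c(a_c)\cap\bigcup_{c\in S}N_c(x)\Big|\le|S|D/4. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the types of the pairs of grids uniformly and independently. Whp the following two statements hold, and we fix such a choice.
\begin{enumerate}
\item[(G1)] For every part $W$ and any two distinct grids outside $W$, each of the four combinations of types with these two grids occurs for $(1/4+o(1))z$ grids of $W$.
\item[(G2)] Any $k$ sets of at least $\theta m$ lines of one type, taken from $k$ different parts, have at least $2^{-k^2}(\theta m)^k$ pairwise compatible transversals.
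\end{enumerate}
Indeed, (G1) follows from the Chernoff bound. For (G2), the pairs of grids of one type between two parts whp form an $o(1)$-regular bipartite graph of density $1/2+o(1)$. The compatible pairs of that type form a blow-up of this graph, so the counting lemma applies.

\medskip\noindent\emph{The coloring.}
We perform the following independent \emph{trials}. For every color $c$, each set of $k$ pairwise compatible lines is \emph{planted} in color $c$ with probability $10k\,2^{k^2}\theta^{-k}m^{1-k}$. Each compatible pair draws four uniformly random colors of its type: a \emph{first} color and three \emph{spare} ones.

An \emph{object} of color $c$ is a set planted in color $c$ or a pair that drew $c$. Let $\Lambda_c$ be the graph of pairs contained in an object of color $c$, and let $\Lambda'_c$ be the subgraph obtained by ignoring spare colors. The expected number of objects of color $c$ containing a given pair is $O(1/r)$, and for a given triple it is $O(m^{-2})$. Whp every $\Lambda_c$ has maximum degree $O(\log r)$, and every line is in $O(r)$ planted sets. We color in three rounds.
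\begin{enumerate}
\item A planted set is \emph{discarded} if two of its lines lie in another planted set of any color, or have a common neighbor outside it in the graph formed by the planted sets of its own color. Otherwise all its pairs receive its color.
\item Every other compatible pair receives its first color $c$, unless its lines have a common neighbor in $\Lambda'_c$.
\item Every remaining pair receives a spare color $c$ for which its lines have no common neighbor in $\Lambda_c$.
\end{enumerate}
We show below that whp round 3 is possible. By these rules every monochromatic triangle lies in a planted set that was not discarded. Such sets share no pairs, so (A1) follows.

\medskip\noindent\emph{Proof of {\rm(A2)}.}
For a color $c$ and sets as in (A2), the expected number of transversals planted in color $c$ is at least $10km$, by (G2). There are at most $m$ of them with probability at most $2e^{-2km}$, which allows a union bound over the at most $rL^k2^{km}$ choices. Each color has $O(m)$ planted sets in expectation, and each is discarded with conditional probability $O(r/m)=o(1)$. By Markov's inequality, whp all but $\theta r$ colors have at most $m$ discarded sets.

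\medskip\noindent\emph{Proof of {\rm(A4)}.}
We prove both statements for the larger graphs $\Lambda_c$. Let $u\ne u'$, and reveal the trials that involve $u$ but not $u'$. They give $u$ a set $\Gamma_c$ of $O(\log r)$ neighbors in each $\Lambda_c$. A common neighbor in $\Lambda_c$ requires an object of color $c$ that contains $u'$ and a line of $\Gamma_c\cup\{u\}$. The number of such objects, over all colors, is a sum of independent indicators with mean $O(\log r)$. So whp it is at most $\log^2r$ for all $u,u'$.

The set of colors $c$ for which $u,u'$ have a common neighbor in $\Lambda_c$ does not depend on the colors drawn by $uu'$. Hence round 3 fails with probability at most $o(1)+O(m^2(\log^2r/r)^3)=o(1)$.

For the second statement, reveal the trials involving $u$ or $u'$. Each other line of $W$ has two $\Lambda_c$-neighbors among the $O(\log r)$ neighbors of $u$ or $u'$ with probability $O(\log^2r/r^2)$. These events are independent, since no trial involves two lines of $W$. Four of them occur with probability at most $r^{-4+o(1)}$, and there are $r^{3+o(1)}$ choices of $(c,u,u')$.

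\medskip\noindent\emph{Comparison with the first colors.}
Define $N^*_c(a)$ like $N_c(a)$, but using the first colors of all compatible pairs. We claim that whp, for all $W$, $a$ and $c$,
\begin{equation}\label{eq:compare}
|N_c(a)\,\triangle\,N^*_c(a)|\le4h\log r\le\theta D/20.
\end{equation}
Given the trials involving $a$, the expected number of objects of $\Lambda'_c$ that avoid $a$ and contain two $\Lambda'_c$-neighbors of $a$ is $O(\log^2r/r)$. So whp there are at most two, for all $a$ and $c$. Then at most $2k$ pairs at $a$ lie in no planted set, have first color $c$, and are rejected in round 2. In particular, only $O(r)$ pairs at $a$ reach round 3.

Every other line in the symmetric difference comes from one of three sources: a set planted in color $c$ that contains $a$; a pair at $a$ that lies in a planted set and has first color $c$; or a pair at $a$ that reaches round 3 and has $c$ as a spare color. Reveal the planted sets, the first colors and the spare colors in this order. Each of the three counts is then a sum of independent indicators with mean $O(1)$, and exceeds $\log r$ with probability $r^{-\omega(1)}$. This proves (\ref{eq:compare}).

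By (G1), the number of lines in $N^*_c(a)$ is binomial with mean $(1+o(1))Az$. As $A$ is large, whp all these sets have size $(1\pm\theta/2)D$, and (A3) follows.

\medskip\noindent\emph{Proof of {\rm(A5)}.}
Fix $a_1,\dots,a_r$ and a type $g$. Let $p_a$ be the proportion of the colors $c$ of type $g$ with $a_c=a$, and let $\rho_g=\max_ap_a$. A line $u$ of type $g$ in $W$ is one of the lines making up some $N^*_c(a_c)$ with probability $1-\prod(1-p_a)$, where the product is over the lines $a$ compatible with $u$. Let $e_i$ be the $i$th elementary symmetric function of these $p_a$. Since $3e_3\le e_1e_2\le e_2$, the probability is at most
\[ e_1-e_2+e_3\le e_1-\tfrac23e_2 . \]
By (G1), the average of $e_1$ over $u$ is $1/2+o(1)$, and the average of $e_2$ is at least
\[ \tfrac18\Big(1-\sum_ap_a^2\Big)-o(1)\ge\tfrac18(1-\rho_g)-o(1). \]
The events for different $u$ are independent. So the proportion of lines $u$ for which they occur is at most $1/2-(1-\rho_g)/12+\theta/3$, except with probability $2e^{-\theta^2m/8}$. There are at most $(Lm)^r=e^{(1+o(1))r\log r}$ sequences $a_1,\dots,a_r$, and $m\ge Ar\log r$. Hence whp this bound holds for all of them.

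With (\ref{eq:compare}), the hypothesis of (A5) now gives $(1-\rho_1)+(1-\rho_2)\le24\gamma$. So there are a row and a column such that $a_c$ is one of these two lines for all but $13\gamma r$ colors. If they lie in the same grid, let $x$ be their common vertex. If not, then by (G1) their neighborhoods miss at least $n/5$ vertices of $W$. By (A3) we then have $1/5\le\gamma+26\gamma$, so $200\gamma>1$ and there is nothing to prove.

\medskip\noindent\emph{Proof of {\rm(A6)}.}
Fix $x$, $S$ and the lines $a_c$, and let $j=|S|\ge1$. Reveal the first colors at the two lines through $x$. We may assume that $U^*=\bigcup_{c\in S}N^*_c(x)$ has size at most $2jD$. Then $\sum_{c\in S}|N^*_c(a_c)\cap U^*|$ is a sum of independent terms in $[0,h]$, one for each compatible pair consisting of some $a_c$ and a line of $W$. Its mean is at most $j\cdot2jD\cdot3/r\le0.03jD$. It therefore exceeds $jD/5$ with probability at most $2^{-jAz/5}$. There are at most $r^{6j}$ choices with $|S|=j$, so a union bound and (\ref{eq:compare}) give (A6).
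\end{proof}

Two vertices of $W$, possibly equal, are \emph{$c$-linked} if both lie in $N_c(a)$ for some line $a$. They are \emph{doubly $c$-linked} if there are two such lines $a$.

\begin{corollary}\label{cor:links}
The following hold for every part $W$ and color $c$.
\begin{enumerate}
\item[\rm(a)] Every vertex of $W$ is doubly $c$-linked to at most $5h$ vertices.
\item[\rm(b)] Every vertex of $W\setminus N_c(a)$ is $c$-linked to at most $5h$ vertices of $N_c(a)$.
\item[\rm(c)] If no $c$-neighborhood contains more than $\rho|X|$ vertices of $X\subseteq W$, then two independent uniform vertices of $X$ are $c$-linked with probability at most $\sqrt{\rho+10h/|X|}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), apply (A4) with $u$ the line of the given vertex. Take $u'=u$ for (a), and any line $u'$ of $N_c(a)$ for (b).

For (c), let $x,x',y$ be independent uniform vertices of $X$. By the Cauchy--Schwarz inequality, the square of the probability in question is at most the probability that $y$ is linked to both $x$ and $x'$. In that event either $x,x'$ are doubly linked, or $y$ lies in the unique $N_c(a)$ containing them, or $y$ lies on one of the five lines given by (A4).
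\end{proof}

\section{Coloring II: Inside the Parts}\label{sec:inside}

We fix the coloring of Lemma~\ref{lem:between} and a part $W$.

\begin{lemma}\label{lem:inside}
The pairs of $W$ can be $r$-colored so that the following hold for every color $c$ and every set $I\subseteq W$ that is $K_k$-free in color $c$.
\begin{enumerate}
\item[\rm(B1)] In color $c$ there is no $K_{k+1}$, no $K_k$ inside a $c$-neighborhood, and no edge between doubly $c$-linked vertices.
\item[\rm(B2)] Let $\theta\le\tau\le1$, and let $U$ be a union of at most $\tau m$ lines of $W$ of any types. If $|I\cap U|\ge\kappa\tau D$, then $|I\cap N|\ge\theta D$ for some $c$-neighborhood $N$.
\item[\rm(B3)] If $N$ is a $c$-neighborhood with $|I\cap N|\ge\theta D$, then $|I\setminus N|\le\theta|N\setminus I|$.
\end{enumerate}
\end{lemma}

\subsection{The construction}

Split the colors of each type into $50$ \emph{palettes} of nearly equal size, and put $q=\lceil r^{1.9}\rceil$ and $M=\lceil\beta D^2/r\rceil$. A \emph{layer} is a pair $(c,\lambda)\in[r]\times\{1,2\}$. We make the following choices independently.
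\begin{itemize}
\item Every palette gets two uniformly random maps $\pi_1,\pi_2:W\to[q]$. The map of the layer $(c,\lambda)$ is the map $\pi_\lambda$ of the palette containing $c$.
\item Every layer gets a sequence of $M$ \emph{blocks}. A block $Q=Q^1\cup\dots\cup Q^k$ is formed by placing each element of $[q]$ independently in $Q^i$ with probability $1/D$ for each $i$, and outside $Q$ otherwise.
\item For every palette, each pair of elements of $[q]$ gets a uniformly random \emph{filler color} from that palette.
\end{itemize}
The blocks will supply the copies of $K_k$, and the filler colors will take care of all other pairs.

Let $F_{c,\lambda}$ be the graph on $[q]$ whose edges are the pairs contained in a block of $(c,\lambda)$ and, if $\lambda=1$, the pairs with filler color $c$. A \emph{star} of a layer is the preimage in $W$ of an element of $[q]$ together with its neighbors in this graph.

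A pair of vertices of $W$ is \emph{closed} in $(c,\lambda)$ if their images are at distance at most two in $F_{c,\lambda}$. It is \emph{covered} if in some layer, of any color, their images are distinct and lie in a common block. It is \emph{bad} for $c$ if it is closed in one of the two layers of $c$, covered, or doubly $c$-linked. A tuple $(x_1,\dots,x_k)$ is \emph{clean} for $c$ if it contains no bad pair and $x_1,x_2$ are not $c$-linked.

A statement holds \emph{before $Q$} if it holds once the block $Q$ and all later blocks of its own layer are deleted, with everything else retained. A block $Q$ of $(c,\lambda)$ \emph{accepts} the tuple $(x_1,\dots,x_k)$ if
\begin{enumerate}
\item $\pi_\lambda(x_i)\in Q^i$ for every $i$,
\item before $Q$, the tuple is clean for $c$, and
\item before $Q$, no element of $Q$ is adjacent in $F_{c,\lambda}$ to any $\pi_\lambda(x_i)$.
\end{enumerate}
All pairs of an accepted tuple receive color $c$ and belong to the layer $(c,\lambda)$. No pair is colored by two different blocks, since it would be covered before one of them.

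A pair $xy$ that is still uncolored receives any color $c$ such that, in the palette of $c$,
\begin{enumerate}
\item $\pi_1(x)$ and $\pi_1(y)$ are distinct, have filler color $c$, and have no common neighbor in $F_{c,1}$, and
\item $xy$ is neither closed in $(c,2)$ nor $c$-linked.
\end{enumerate}
Such a \emph{filler edge} belongs to the layer $(c,1)$.

Whp every pair has such a color. Indeed, distinct vertices $x,y$ lie on different lines of at least one type. Consider a palette of this type. By (A4), the filler color $c$ is one for which $x,y$ are $c$-linked with probability $O(\log^2r/r)$. Each of the other conditions fails with probability $O(1/r+q/r^2)=O(r^{-0.1})$. The $50$ palettes are independent, so all fail with probability $O(r^{-5})=o(n^{-2})$.

\begin{proof}[Proof of {\rm(B1)}]
Consider a triangle of color $c$. If exactly two of its edges belong to one layer, then the third is closed in that layer, which our rules exclude. So all three belong to the same layer. The images of the ends of each edge then have a common neighbor, so there is no filler edge.

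Let $Q$ be the last block that colors one of the three edges. If $Q$ colors only one, then that edge is closed before $Q$. If it colors exactly two, then the third condition for acceptance fails. So $Q$ colors all three.

It follows that every clique of color $c$ with at least three vertices is colored by a single block $Q$, and has at most one vertex mapped to each $Q^i$. Hence there is no $K_{k+1}$. Moreover, every $K_k$ either has an edge mapped to $Q^1\times Q^2$ for its block $Q$, or is itself a filler edge (when $k=2$). The ends of that edge are not $c$-linked, so the $K_k$ lies in no $c$-neighborhood. Finally, neither rule gives color $c$ to a doubly $c$-linked pair.
\end{proof}

\subsection{The $K_k$-free sets}

Put
\[ b=\frac{2kq}{D},\qquad t=\frac{2kM}{D}=O(\log r),\qquad \eps=\frac1{10k^2},\qquad \ell=\Big\lfloor\frac{\theta D}{4k^2}\Big\rfloor, \]
and note that $bt\le5k^2\beta q/r$. We deduce (B2) and (B3) from three claims, which are proved afterwards.

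\begin{claim}\label{cl:typical}
Whp the following hold.
\begin{enumerate}
\item[\rm(i)] Every block has at most $b$ elements. In each layer, every element lies in at most $t$ blocks and has at most $200q/r-1$ neighbors.
\item[\rm(ii)] Every fiber of every map has at most $2n/q$ vertices, and at most four in any one $c$-neighborhood.
\item[\rm(iii)] For every palette, each $Y\subseteq W$ with $|Y|\le r^{1.1}$ has at least $|Y|/4$ distinct images under $\pi_1$ or under $\pi_2$.
\item[\rm(iv)] For $\tau$ and $U$ as in {\rm(B2)}, every star contains at most $1200\tau D$ vertices of $U$.
\item[\rm(v)] Every vertex forms a bad pair for $c$ with at most $200k^2\beta D$ vertices of any one $c$-neighborhood.
\end{enumerate}
\end{claim}

\begin{claim}\label{cl:sparse}
Whp the following hold for every $X\subseteq W$ with $|X|\ge\theta D$, where $x,y$ are independent uniform vertices of $X$.
\begin{enumerate}
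\item[\rm(i)] The pair $xy$ is covered with probability at most $\eps$.
\item[\rm(ii)] If no star of a given layer contains more than $5000|X|/\kappa$ vertices of $X$, then $xy$ is closed in that layer with probability at most $\eps$.
\end{enumerate}
\end{claim}

A \emph{test} for a layer $(c,\lambda)$ consists of disjoint sets $X_1,\dots,X_k\subseteq W$ such that $\pi_\lambda$ is injective on their union, $1\le|X_1|\le\ell$, and $|X_i|=\ell$ for $i\ge2$. The test \emph{fails} if at least half of the tuples in $X_1\times\dots\times X_k$ are clean for $c$, but none of them is accepted by a block of the layer.

\begin{claim}\label{cl:clique}
Condition on all the maps and fix a test. The probability that Claim~\ref{cl:typical}{\rm(i)} holds and the test fails is at most $n^{-A|X_1|}$.
\end{claim}

\begin{proof}[Proof of {\rm(B2)}]
There are at most $2rn^{k\ell}$ tests with $|X_1|=\ell$, so whp none of them fails. Suppose that $I$ and $U$ violate (B2). Apply Claim~\ref{cl:typical}(iii) to $\lceil\kappa\tau D\rceil$ vertices of $I\cap U$. We get a layer $(c,\lambda)$ and a set $X\subseteq I\cap U$ of size at least $\kappa\tau D/4$ on which $\pi_\lambda$ is injective.

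By Claim~\ref{cl:typical}(iv), each star contains at most $4800|X|/\kappa$ vertices of $X$. By assumption, each $c$-neighborhood contains at most $\theta D\le4|X|/\kappa$ of them. So by Claim~\ref{cl:sparse} and Corollary~\ref{cor:links}(c), a random pair of $X$ is bad or $c$-linked with probability at most $4\eps$. Hence at least half of the $k$-tuples of distinct vertices of $X$ are clean. By averaging, $X$ contains a test with $|X_1|=\ell$ in which at least half of the tuples are clean. One of its tuples is accepted, and spans a $K_k$ of color $c$ in $I$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(B3)}]
Condition on maps satisfying Claim~\ref{cl:typical}(ii) and (iii). Consider any color $c$, any $c$-neighborhood $N$, and any sets $R\subseteq N$ and $Y\subseteq W\setminus N$ with
\[ |N\setminus R|\ge\theta D\qquad\text{and}\qquad|Y|=\lfloor\theta|R|\rfloor+1. \]
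Note that $|Y|\le9k^2\ell$. Using only the maps, we assign a test to $(c,N,R,Y)$. Choose $\lambda$ and $X_1\subseteq Y$ so that $\pi_\lambda$ is injective on $X_1$ and $|X_1|=\min\{\ell,\lceil|Y|/4\rceil\}$. The set $N\setminus R$ has at least $\theta D/4\ge k\ell$ images under $\pi_\lambda$, so we can complete the test with $X_2,\dots,X_k\subseteq N\setminus R$.

If $|X_1|=j$, then $|Y|\le9k^2j$ and $|R|\le9k^2j/\theta$. So at most $n^{Aj/2}$ quadruples have $|X_1|=j$, and by Claim~\ref{cl:clique} whp none of the assigned tests fails.

In a random tuple of an assigned test, each pair has an end that is uniform in an $\ell$-subset of $N$, and $x_1\notin N$. By Claim~\ref{cl:typical}(v) and Corollary~\ref{cor:links}(b), the tuple is not clean with probability at most
\[ \binom k2\frac{200k^2\beta D+5h}{\ell}\le\frac12. \]
Hence some tuple is accepted, and $Y\cup(N\setminus R)$ contains a $K_k$ of color $c$. If $I$ violated (B3), we could take $R=N\setminus I$ and $Y\subseteq I\setminus N$, and this $K_k$ would lie in $I$.
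\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:typical}]
(i) A block has expected size $b/2$. In each layer, an element lies in $t/2\ge k\beta A^2\log r$ blocks in expectation, and has at most $(100+o(1))q/r$ filler neighbors in expectation. Now apply the Chernoff bound and $bt\le5k^2\beta q/r$.

(ii) The first statement follows from the Chernoff bound. There are $r^{2+o(1)}$ neighborhoods, and each has five vertices in one fiber with probability $O(q(2D/q)^5)=r^{-2.6+o(1)}$.

(iii) If $|Y|=j$ and $Y$ has fewer than $j/4$ images under a map, then at least $3j/4$ of its vertices repeat an earlier image. This has probability at most $2^j(j/q)^{3j/4}$. For each palette, the failure probability is therefore at most
\[ \sum_{1\le j\le r^{1.1}}\binom nj4^j\Big(\frac jq\Big)^{3j/2}\le\sum_{1\le j\le r^{1.1}}\big(4en\,j^{1/2}q^{-3/2}\big)^j=o(1). \]

(iv) Condition on blocks and filler colors satisfying (i). For each $U$ it suffices to consider the smallest permitted $\tau$. The number of vertices of $U$ in a given star is binomial with mean at most $200\tau D$. It exceeds $1200\tau D$ with probability at most $2^{-1200\theta Am}$. There are at most $4^m$ sets $U$ and $2rq$ stars.

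(v) Condition as in (iv), and also on all images of a vertex $y$. Every other vertex independently forms a covered or closed pair with $y$ with probability at most $2rbt/q+O(q/r^2)\le11k^2\beta$. A neighborhood has at most $2D$ vertices, so the Chernoff bound and Corollary~\ref{cor:links}(a) give the result.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sparse}]
(i) Fix one of the $200$ maps $\pi$, and let $H$ be the graph on $[q]$ of pairs contained in a block of some layer with this map. Put $\eta=\eps/10^4$ and $d=\lceil\theta q/(3r)\rceil$. We first show that whp every $d$-set $T\subseteq[q]$ spans at most $2\eta d^2$ edges of $H$.

Reveal the block memberships of the elements of $T$ one element at a time, and stop if they violate Claim~\ref{cl:typical}(i). Let $u$ be the next element and $T'$ the set of earlier ones. The number of neighbors of $u$ in $T'$ is at most $\sum_{Q\ni u}|Q\cap T'|$. This is a sum of independent terms in $[0,b]$ with mean at most $(k/D)\,drt\le3k^2\beta d\le\eta d/6$. So it reaches $\eta d$ with conditional probability at most $2^{-\eta d/b}$. Since $d/b\ge\theta A^2z/(6k)$, the probability that this happens for at least $\eta d$ elements is at most $2^d2^{-\eta^2d^2/b}\le q^{-2d}$. A union bound over $T$ proves the assertion. By averaging, every $T$ with $|T|\ge d$ then spans at most $3\eta|T|^2$ edges.

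Now list $X$ fiber by fiber, and deal its vertices cyclically into $\lceil2n/q\rceil$ sets. Their sizes are at least $d$ and differ by at most one, and $\pi$ is injective on each of them by Claim~\ref{cl:typical}(ii). For any two of them, $P$ and $P'$, possibly equal, at most $6\eta(|P|+|P'|)^2\le25\eta|P||P'|$ pairs of $P\times P'$ are mapped to edges of $H$. Summing over the maps, $xy$ is covered with probability at most $5000\eta\le\eps$.

(ii) Put $J=\lceil120/\eps\rceil+1$. We first show that whp no $F_{c,\lambda}$ has $J$ distinct, pairwise non-adjacent elements $u_1,\dots,u_J$ of which $30J$ pairs can be assigned distinct common neighbors. Reveal the blocks containing $u_1,\dots,u_J$. We may assume that each $u_i$ is in at most $t$ blocks, and that no block contains two of them. The events that another element $v$ is adjacent to $u_i$ are then independent over all $v$ and $i$, and each has probability at most $tk/D+O(1/r)=O(1/r)$. So the union bound gives
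\[ 2r\,q^J\,2^{J^2}\,O(q/r^2)^{30J}=O(r^{1+1.9J-3J})=o(1). \]

Now fix a common neighbor for every pair at distance two in $F_{c,\lambda}$. Let $u_1,\dots,u_J$ be the images of $J$ independent uniform vertices of $X$. Call this sample \emph{degenerate} if some $u_i$ is equal or adjacent either to another $u_j$, or to the fixed common neighbor of two other members of the sample. By the assumption on stars, this has probability at most $5000J^3/\kappa\le\eps/2$. In a non-degenerate sample, different closed pairs have different fixed common neighbors. So there are fewer than $30J\le\frac\eps2\binom J2$ closed pairs. The expected proportion of closed pairs is therefore at most $\eps$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:clique}]
Reveal everything except the blocks of $(c,\lambda)$, and then reveal these in order. Call $Q$ \emph{live} if, before $Q$, at least half of the tuples of the test are clean and $F_{c,\lambda}$ has maximum degree at most $200q/r$. This is determined before $Q$ is revealed. Deleting blocks cannot make a pair bad, so in the event under consideration all $M$ blocks are live.

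Let $Q$ be live, and let $(x_1,\dots,x_k)$ be a tuple of the test that is clean before $Q$. Its images are pairwise non-adjacent before $Q$. Consider the event that $\pi_\lambda(x_i)\in Q^i$ for all $i$, and that $Q$ contains neither a neighbor (before $Q$) of these images nor any other element of $\pi_\lambda(X_1\cup\dots\cup X_k)$. At most $200kq/r+k\ell\le D/(2k)$ elements are excluded, so this event has conditional probability at least $D^{-k}/2$. It implies that $Q$ accepts the tuple, and the events for different tuples are disjoint. Thus a live block accepts some tuple with conditional probability at least $|X_1|\ell^{k-1}/(4D^k)$. The probability we want is therefore at most
\[ \exp\Big(-\frac{M|X_1|\ell^{k-1}}{4D^k}\Big)\le\exp\Big(-\frac\beta4\Big(\frac{\theta}{5k^2}\Big)^{k-1}A^2z\,|X_1|\Big)\le n^{-A|X_1|}.\qedhere \]
\end{proof}

With the three claims established, Lemma~\ref{lem:inside} is proved.

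\section{Proof of the Main Theorems}\label{sec:main}

Color the pairs between the parts by Lemma~\ref{lem:between}, and the pairs inside each part by Lemma~\ref{lem:inside}. Call the resulting coloring $\chi$. If a subset $I$ of a part is $K_k$-free in some color, then
\begin{equation}\label{eq:alpha}
|I|<\kappa D.
\end{equation}
Otherwise (B2) with $\tau=1$ and (B3) would give $|I|\le|N|\le2D$ for some neighborhood $N$.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Take the smallest $r$ for which a part has at least the required number of vertices, and restrict $\chi$ to that many vertices of one part. The theorem follows from (B1) and (\ref{eq:alpha}), since a part has $\Theta(r^2\log r)$ vertices and $D=O(r\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eq:old}) we may assume that $r$ is large. As $|V|=O(r^2\log r)$, it is enough to show that $\chi$ is $K_{k+1}$-saturated.

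Consider a clique of color $c$. If it has at most one vertex in each part, then it has at most $k$ vertices by (A1). Otherwise it has two vertices in some part $W$. They are not doubly $c$-linked, so all vertices of the clique outside $W$ lie on a single line $a$. By (A3) the line $a$ has at least two $c$-neighbors, so any two of its vertices are doubly $c$-linked in their own part. Hence at most one vertex of the clique lies outside $W$, and if there is one, then the others lie in $N_c(a)$. In both cases the clique has at most $k$ vertices, by (B1).

Suppose now that $\chi$ has an extension $\sigma$.

\medskip\noindent\emph{Step 1: Choosing a part.}
Call a color $c$ \emph{wide} in a part if $\sigma^{-1}(c)$ meets more than $\theta m$ of its lines of the type of $c$. A color satisfying (A2) is wide in fewer than $k$ parts. Indeed, otherwise we could pick a vertex of $\sigma^{-1}(c)$ on each line of the transversal and obtain a $K_k$ of color $c$. So there is a part $W$ in which at most $\theta r+kr/L\le2\theta r$ colors are wide. Put $I_c=\sigma^{-1}(c)\cap W$.

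\medskip\noindent\emph{Step 2: Approximate agreement.}
Let $c$ be a color that is not wide in $W$. By (B2) with $\tau=\theta$ and (B3), either $|I_c|<\kappa\theta D$, or all but $2\theta D$ vertices of $I_c$ lie in one $c$-neighborhood. In both cases there is a line $a_c$ with $|I_c\setminus N_c(a_c)|\le\kappa\theta D$. For wide colors choose $a_c$ arbitrarily. By (\ref{eq:alpha}),
\[ \sum_c|I_c\setminus N_c(a_c)|\le3\kappa\theta n. \]
The sets $I_c$ cover $W$, so by (A5) some vertex $x\notin W$ lies on $a_c$ for all but $600\kappa\theta r$ colors. Write $N_c=N_c(x)$. Both $(I_c)$ and $(N_c)$ are partitions of $W$, so
\[ E:=\sum_c|I_c\setminus N_c|=\sum_c|N_c\setminus I_c|\le3\kappa\theta n+600\kappa\theta r\cdot\kappa D\le603\kappa^2\theta n. \]

\medskip\noindent\emph{Step 3: Exact agreement.}
Let $S$ be the set of colors with $|I_c\cap N_c|<\theta D$, and let $j=|S|$. Each $c\in S$ has $|N_c\setminus I_c|\ge D/2$, so $j\le2E/D\le r/(200\kappa)$. By (B3),
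\begin{equation}\label{eq:exchange}
\sum_{c\notin S}|I_c\setminus N_c|\le\theta E.
\end{equation}
With (\ref{eq:alpha}) this gives $E\le\theta E+j\kappa D$, and hence $E\le2j\kappa D$.

We now count the vertices of $U=\bigcup_{c\in S}N_c$. By (\ref{eq:exchange}), at most $2\theta\kappa jD$ of them have a color outside $S$.

Let $c\in S$. We claim that there is a line $a'_c$ outside $W$, not containing $x$, with
\[ |(I_c\cap U)\setminus N_c(a'_c)|\le D/4. \]
If $|I_c\cap U|<D/4$, any such line will do. Otherwise, note that $U$ is a union of at most $2jm/r\le m/(4\kappa)$ lines. So (B2) with $\tau=1/(4\kappa)$ gives a line $a'_c$ with $|I_c\cap N_c(a'_c)|\ge\theta D$. It does not contain $x$, because $c\in S$, and the inequality follows from (B3).

By (A6), the sets $N_c(a'_c)$ with $c\in S$ together contain at most $jD/4$ vertices of $U$. Therefore
\[ (1-\theta)jD\le|U|\le2\theta\kappa jD+\frac{jD}4+\frac{jD}4. \]
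This forces $j=0$, and so $E=0$. That is, $I_c=N_c(x)$ for every color $c$.

\medskip\noindent\emph{Step 4: The color of $x$.}
Let $c=\sigma(x)$. By (B3), adding any further vertex of $W$ to $N_c(x)$ creates a $K_k$ of color $c$. So $N_c(x)=I_c$ contains a $K_{k-1}$ of color $c$. Together with $x$ it forms a $K_k$ of color $c$ inside $\sigma^{-1}(c)$. This contradicts the assumption that $\sigma$ is an extension.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent$\bullet$ {\bf Saturation and semisaturation.}
If the initial coloring may contain monochromatic cliques, and each added vertex must create a new one, the corresponding parameter is $\ssat_r(K_k)$. For fixed $k\ge3$ it has order $r^2$~\cite{Tran,AMSV}. Hence the orders of magnitude of all three terms of
\[ \ssat_r(K_k)\le s_r(K_k)\le\sat_r(K_k) \]
are now known for fixed $k$. The first inequality loses a factor of order $\log r$, and the second loses at most a constant factor. We do not know whether $\sat_r(K_k)/s_r(K_k)$ tends to $1$.

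\medskip\noindent$\bullet$ {\bf Large cliques.}
We made no attempt to optimize $C_k$, and our construction needs $r$ to be large in terms of $k$. Tran~\cite[Question 4.3]{Tran} also asked whether $\sat_r(K_k)=O_r(k^C)$ for an absolute constant $C$. We do not settle this, but Theorem~\ref{thm:main} gives some progress. Substituting one saturated coloring for each vertex of another shows that
\[ \sat_r(K_{ab+1})\le\sat_r(K_{a+1})\,\sat_r(K_{b+1}). \]
Indeed, monochromatic cliques of the new coloring have at most $ab$ vertices. Given a vertex coloring, each inner copy contains a $K_b$ whose vertices and edges share one color, and we apply the saturation of the outer coloring to these colors. Consequently, if $k$ is a power of two, then $\sat_r(K_{k+1})\le k^{2\log_2r+O(\log\log r)}$ for large $r$, whereas (\ref{eq:old}) gives $k^r$.

\end{document}
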